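\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
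\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A criterion for factorization of Shapovalov elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bt$ be a positive real root of a symmetrizable Kac-Moody algebra and $m\geqslant 2$. We prove that the Shapovalov element $\theta_{\bt,m}$ is a product of $m$ elements of weight $-\bt$ if and only if some simple coroot enters $\bt^\vee$ with coefficient $1$. This holds for the universal enveloping algebra and for the quantum group at generic $q$. In finite type, the criterion fails exactly for the three roots of $\g_2$, $\f_4$, and $\e_8$ left out by Mudrov's factorization theorem. The extension of that theorem to all roots, stated in a later paper, is therefore false. For these three roots, $\theta_{\bt,2}$ is irreducible, while $\theta_{\bt,m}$ with $m>2$ is a product of $\theta_{\bt,1}$ and matrix elements of the inverse Shapovalov form of weights $-2\bt$ and $-3\bt$.
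\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B37, 17B67}

\section{Introduction}

Homomorphisms between Verma modules govern much of the structure of the category $\mathcal O$, \cite{BGG,KK}. Such a homomorphism is determined by an extremal vector, that is, a weight vector killed by the positive generators. The basic extremal vectors are labelled by a positive root $\bt$ and an integer $m\geqslant 1$. They occur in Verma modules whose highest weight $\la$ satisfies $(\la+\rho,\bt^\vee)=m$, and are obtained from the highest vector by applying the Shapovalov element $\theta_{\bt,m}(\la)\in U(\g_-)$, \cite{Shap}. If $\bt$ is simple, this element is the $m$-th power of a Chevalley generator. We ask for which roots it remains a product of $m$ factors of weight $-\bt$.

Several constructions of Shapovalov elements are known. Malikov, Feigin, and Fuchs write them as monomials with complex exponents \cite{MFF}, and Zhelobenko expresses them through extremal projectors \cite{Zh}. Shapovalov's induction on the root was carried over to quantum groups in \cite{KL}. Closed formulas can be found in \cite{Mus1} for type $A$ and in \cite{AM} for non-exceptional quantum groups. The coefficients and their leading terms for Kac-Moody superalgebras are studied in \cite{Mus2}.

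The work closest to ours is due to Mudrov. In \cite{M2}, he presented $\theta_{\bt,m}$ as a product of $m$ matrix elements of the inverse Shapovalov form, taken in a finite dimensional module whose highest weight $\nu$ satisfies $(\nu,\bt^\vee)=1$. Such a module exists for all positive roots of simple Lie algebras except the highest short roots of $\g_2$ and $\f_4$ and the highest root of $\e_8$. We call these three roots exceptional. The sequel \cite{M3} states the same factorization for all roots, by allowing infinite dimensional modules of fractional highest weight.

We show that the exceptional roots admit no such factorization, whatever the factors are. More generally, let $\bt$ be a positive real root of a symmetrizable Kac-Moody algebra, and let $\bt^\vee=\sum_\al\ell_\al\al^\vee$ be its expansion over simple coroots. Our main result, Theorem \ref{main}, says that for each $m\geqslant 2$ and generic $\la$
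$$
\theta_{\bt,m}(\la)\mbox{ is a product of $m$ elements of weight $-\bt$}
\quad\Longleftrightarrow\quad
\ell_\al=1\mbox{ for some }\al .
$$
We also prove that a single factor of weight $-\bt$ splits off if and only if $m-1$ is a sum of the numbers $\ell_\al$, with repetitions allowed.

The existence statements come from a variation of the argument in \cite{M2}. We use one intertwiner instead of a chain of them, and this works for every integrable highest weight module with $0<(\nu,\bt^\vee)<m$. In particular, it yields product formulas for the exceptional roots, with factors of larger weight. The idea of producing extremal vectors by fusion is older, see \cite{BS}.

Most of the paper deals with non-existence. We send $\la$ to infinity along the Kac-Kazhdan hyperplane. In this limit, the quotient of the Verma module by the extremal vector turns into the space of polynomials of degree less than $m$ in one variable $z$ over a commutative ring. A factorization of $\theta_{\bt,m}$ turns into a flag in that space. We prove that the Wronskians of the flag are monomials in certain irreducible polynomials $P_\al$ of degrees $\ell_\al$ in $z$. A complete flag gives a factorization of $(d/dz)^m$ into first order operators, and we deduce from it that only $P_\al$ of degree $1$ can occur. The description of flags of polynomials by their Wronskians is familiar from the work of Mukhin and Varchenko on the Bethe ansatz \cite{MV}.

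In finite type, the product formulas hold for $q=1$ and for every $q$ that is not a root of unity. The obstruction is established for $q=1$ and transferred to quantum groups by specialization. This covers all transcendental $q$ and, in finite type, all but finitely many $q$ for given $\bt$ and $m$. We do not know whether any value of $q$ really has to be excluded.

\section{Preliminaries}

Let $\g=\g_-\oplus\h\oplus\g_+$ be a complex symmetrizable Kac-Moody algebra \cite{Kac}, for instance a simple Lie algebra. Denote by $\Rm^+$ the set of positive roots and by $\Pi$ the set of simple roots. Put $\Ga_+=\Z_+\Pi$ and write $\mu\preceq\mu'$ if $\mu'-\mu\in\Ga_+$. Fix a non-degenerate invariant form with $(\al,\al)\in 2\N$ for $\al\in\Pi$, and let $h_\mu\in\h$ correspond to $\mu\in\h^*$ under this form. For a real root $\bt$, set $\bt^\vee=2\bt/(\bt,\bt)$ and denote by $s_\bt$ the reflection. Choose fundamental weights $\omega_\al$, $\al\in \Pi$, and put $\rho=\sum_\al\omega_\al$.

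A positive real root $\bt$ is fixed throughout the paper. We set
$$
\ell_\al=(\omega_\al,\bt^\vee),\qquad
\Pi_\bt=\{\al\in\Pi\mid \ell_\al>0\},\qquad
\Sigma_\bt=\sum_{\al\in\Pi}\Z_+\ell_\al .
$$
Thus $\Sigma_\bt$ is the set of values of $(\nu,\bt^\vee)$ on dominant integral weights $\nu$.

The quantum group $U_q(\g)$ is generated by $e_\al$, $f_\al$, $\al\in\Pi$, and by the Cartan part. As in \cite{M2}, we take $[e_\al,f_\al]=(q^{h_\al}-q^{-h_\al})/(q-q^{-1})$ and
$$
\Delta(f_\al)=f_\al\tp1+q^{-h_\al}\tp f_\al,\qquad \Delta(e_\al)=e_\al\tp q^{h_\al}+1\tp e_\al .
$$
For $q=1$, the symbol $U_q(\g)$ stands for $U(\g)$. Otherwise we assume that $q\in\C^\times$ is not a root of unity, and that it is transcendental if $\dim\g=\infty$. The algebra $U_q(\g_-)$ has no zero divisors \cite{DCK,Jos}. Hence all factors of a non-zero weight vector in $U_q(\g_-)$ are weight vectors.

Let $V_\la$ be the Verma module with highest vector $v_\la$. A non-zero weight vector of a module is called extremal if it is killed by all $e_\al$. For $m\in\N$ put
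$$
\Hc_{\bt,m}=\{\la\in\h^*\mid q^{2(\la+\rho,\bt)-m(\bt,\bt)}=1\}
$$
if $q\neq 1$, and $\Hc_{\bt,m}=\{\la\mid(\la+\rho,\bt^\vee)=m\}$ if $q=1$. Given $x\in U_q(\g_-)$, the equations $e_\al xv_\la=0$ depend on $\la$ only through the coordinates $\zeta_\al=q^{2(\la,\al)}$, $\al\in\Pi$, or $\zeta_\al=(\la,\al)$ when $q=1$. In these coordinates $\Hc_{\bt,m}$ is an irreducible hypersurface, because $\bt$ is indivisible in the root lattice. The word ``generic'' refers to its Zariski topology.

Up to an invertible factor, the determinant of the contravariant form on the weight space $V_\la[\la-\mu]$ is
$$
\prod_{\gm\in\Rm^+}\prod_{n\geqslant1}\bigl(q^{2(\la+\rho,\gm)-n(\gm,\gm)}-1\bigr)^{\dim\g_\gm\cdot\dim U(\g_-)[n\gm-\mu]},
$$
with the factors replaced by $2(\la+\rho,\gm)-n(\gm,\gm)$ for $q=1$, see \cite{Shap,KK,DCK,Jos}. Only the factor with $(\gm,n)=(\bt,m)$ vanishes identically on $\Hc_{\bt,m}$. So, for generic $\la\in\Hc_{\bt,m}$, the form is non-degenerate when $\mu\prec m\bt$ and has a one-dimensional kernel when $\mu=m\bt$. It follows that $V_\la$ has no extremal vectors of weight $\la-\mu$ with $0\prec\mu\prec m\bt$. It has an extremal vector $\theta_{\bt,m}(\la)v_\la$ of weight $\la-m\bt$, unique up to a scalar. We call $\theta_{\bt,m}(\la)\in U_q(\g_-)$ the Shapovalov element, and write $\propto$ for equality up to a non-zero scalar.

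\begin{definition}
A type is a sequence $(\mu_r,\ldots,\mu_1)$ of non-zero elements of $\Ga_+$ with sum $m\bt$. A factorization of this type at $\la\in\Hc_{\bt,m}$ is a sequence of non-zero $x_j\in U_q(\g_-)[-\mu_j]$ such that $x_r\cdots x_1v_\la$ is extremal. We say that $\theta_{\bt,m}$ admits the type if such a factorization exists at every $\la\in\Hc_{\bt,m}$.
\end{definition}

No regularity of the factors in $\la$ is required.

\begin{lemma}\label{closed}
If $\theta_{\bt,m}$ does not admit a type, then it has no factorization of this type at generic $\la$. If it does, then a factorization exists at every point of the hypersurface $\Hc_{\bt,m}$ over any algebraically closed field containing $\C$.
\end{lemma}
\begin{proof}
The equations $e_\al x_r\cdots x_1v_\la=0$ define a closed subvariety in the product of the hypersurface and the projective spaces of $U_q(\g_-)[-\mu_j]$. Its projection to the hypersurface has closed image. If the projection is surjective, it remains so after extension of the ground field.
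\end{proof}

In particular, $\theta_{\bt,m}$ admits the type $(m\bt)$. As there are finitely many types, the admitted ones are exactly the types of factorizations of $\theta_{\bt,m}(\la)$ at generic $\la$.

Denote by $K=\bigcup_n\C((t^{1/n}))$ the algebraically closed field of Puiseux series, and by $\oo=\bigcup_n\C[[t^{1/n}]]$ its valuation ring. By reduction we mean setting $t=0$.

\begin{lemma}\label{special}
If $\theta_{\bt,m}$ admits a type for a transcendental $q$, or for infinitely many $q$, then it admits this type for $q=1$.
\end{lemma}
\begin{proof}
We use the divided power form of $U_q(\g_-)$ over $\Qbb[q^{\pm1}]$. Its weight spaces are free of finite rank, and it specializes to $U(\g_-)$ at $q=1$, \cite[33.1]{Lus}. It carries linear operators $r_\al$, $r'_\al$ such that
$$
(q-q^{-1})e_\al xv_\la=\bigl(q^{(\la,\al)}r_\al(x)-q^{-(\la,\al)}r'_\al(x)\bigr)v_\la .
$$
Write $\bt=\sum n_\al\al$. Let $\mathcal X$ be the irreducible variety of tuples $(q,\zeta)$ with non-zero entries satisfying $\prod\zeta_\al^{n_\al}=q^{m(\bt,\bt)-2(\rho,\bt)}$. As in Lemma \ref{closed}, solvability of the equations $(\zeta_\al r_\al-r'_\al)(x_r\cdots x_1)=0$ in non-zero $x_j$ defines a closed subset $\mathcal Y\subset\mathcal X$, and $\mathcal Y$ is defined over $\Qbb$. A transcendental number has infinitely many conjugates under $\mathrm{Aut}(\C)$. So under either hypothesis $\mathcal Y$ contains the fibers of $\mathcal X$ over infinitely many $q$, and therefore $\mathcal Y=\mathcal X$.

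Now let $(\la+\rho,\bt^\vee)=m$. Take a solution over $K$ at the point $q=e^t$, $\zeta_\al=e^{2t(\la,\al)}$. Rescale each $x_j$ so that it has coefficients in $\oo$ and a non-zero reduction. The operators $e_\al$ preserve the $\oo$-form of the Verma module and reduce to their classical counterparts. Hence the reductions of $x_j$ form a factorization at $\la$ for $q=1$.
\end{proof}

\section{Shapovalov matrix elements as factors}

Let $\nu$ be a dominant integral weight such that $k=(\nu,\bt^\vee)$ satisfies $0<k<m$. Let $V$ be the irreducible integrable module with highest vector $v_b$ of weight $\nu$, and let $v_a\in V$ span the line of weight $s_\bt\nu=\nu-k\bt$.

If $V_\la$ is irreducible, the inverse $\Sc$ of its contravariant form produces an extremal vector
$$
u_\nu(\la)=\Sc(v_a\tp v_\la)=v_a\tp v_\la+\ldots+v_b\tp y_\nu(\la)v_\la\in V\tp V_\la ,
$$
see \cite{ES,M1}. The element $y_\nu(\la)\in U_q(\g_-)[-k\bt]$ is the Shapovalov matrix element $\langle v_b|v_a\rangle_\la$ of \cite{M2}. In finite type, it is calculated in \cite{M1} as a sum over routes in the Hasse diagram of $V$.

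The vector $u_\nu(\la)$ involves the inverse form only on $V_\la[\la-\mu]$ with $\mu\preceq k\bt$. It is therefore regular, and still extremal, at generic $\la\in\Hc_{\bt,m}$. Moreover, $y_\nu(\la)\neq0$. Indeed, expand $u_\nu(\la)$ over a weight basis of $V_\la$. A non-zero $V$-coefficient of maximal weight is killed by all $e_\al$, so it is proportional to $v_b$.

\begin{propn}\label{product}
Let $\nu_1,\ldots,\nu_r$ be dominant integral weights such that the numbers $k_j=(\nu_j,\bt^\vee)$ are positive and $k=k_1+\ldots+k_r<m$. For generic $\la\in\Hc_{\bt,m}$ put $\la_0=\la$ and $\la_j=\la_{j-1}+s_\bt\nu_j$. Then
\begin{equation}\label{prod}
\theta_{\bt,m}(\la)\propto\theta_{\bt,m-k}(\la_r)\,y_{\nu_r}(\la_{r-1})\cdots y_{\nu_1}(\la_0).
\end{equation}
\end{propn}
\begin{proof}
Translation by $s_\bt\nu_1$ identifies $\Hc_{\bt,m}$ with $\Hc_{\bt,m-k_1}$. By induction, it suffices to treat $r=1$, and we write $\nu=\nu_1$. Let $\Phi\colon V_{\la_1}\to V\tp V_\la$ be the homomorphism sending $v_{\la_1}$ to $u_\nu(\la)$. The vector $w=\Phi\bigl(\theta_{\bt,m-k}(\la_1)v_{\la_1}\bigr)$ has weight $\la+\nu-m\bt$ and is killed by all $e_\al$. The map $V\tp V_\la\to V_\la$ that takes the $v_b$-component intertwines $f_\al$ with $q^{-(\nu,\al)}f_\al$. So the $v_b$-component of $w$ is a non-zero multiple of $\theta_{\bt,m-k}(\la_1)y_\nu(\la)v_\la\neq0$.

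Expand $w$ over a weight basis of $V$. A non-zero $V_\la$-coefficient of maximal weight $\la-\mu$ is extremal, and $\mu\preceq m\bt$. Thus $\mu=0$ or $\mu=m\bt$. In the first case $\nu-m\bt$ is a weight of $V$, and then so is $s_\bt(\nu-m\bt)=\nu+(m-k)\bt$, which is impossible. Hence $\mu=m\bt$ and $w\propto v_b\tp\theta_{\bt,m}(\la)v_\la$.
\end{proof}

For $\nu_1=\ldots=\nu_{m-1}$ with $k_j=1$, this is the factorization of \cite{M2}. By Lemma \ref{closed}, a factorization of the same type as (\ref{prod}) exists at every $\la\in\Hc_{\bt,m}$, including the poles of the factors.

\section{Contragredient Verma modules at large weights}

In this section $q=1$. We choose root vectors $e_\bt$, $f_\bt$ with $[e_\bt,f_\bt]=h_{\bt^\vee}$.

Let $N$ be the pro-unipotent group with Lie algebra $\hat\g_+=\prod_{\gm\in\Rm^+}\g_\gm$. In finite type it is the usual maximal unipotent group. It acts on $\g_-\oplus\h\oplus\hat\g_+$, and we write $X=X_-+X_0+X_+$ for this decomposition. Regular functions on $N$ form a polynomial algebra $A=\bigoplus_{\mu\in\Ga_+}A_\mu$, where $G\in A_\mu$ means that $G(e^hne^{-h})=e^{\mu(h)}G(n)$ for $h\in\h$. For a graded subspace $M$ put $\ch M=\sum\dim M_\mu\, e^\mu$. Then $\chi=\ch A$ has coefficients $\chi_\mu=\dim U(\g_-)[-\mu]$.

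For each $\la$ there are two representations of $\g$ on $A$, intertwined by the inversion of $N$:
\begin{align*}
\bigl(\pi_\la(X)G\bigr)(n)&=\la\bigl((\Ad_nX)_0\bigr)G(n)+\tfrac{d}{ds}G\bigl(e^{s(\Ad_nX)_+}n\bigr)\big|_{s=0},\\
\bigl(\pi'_\la(X)G\bigr)(n)&=\la\bigl((\Ad_n^{-1}X)_0\bigr)G(n)+\tfrac{d}{ds}G\bigl(ne^{-s(\Ad_n^{-1}X)_+}\bigr)\big|_{s=0}.
\end{align*}
They are the standard realizations of the module contragredient to $V_\la$ in functions on the big cell. In both of them, $A_\mu$ has weight $\la-\mu$ and the only $\g_+$-invariants are constants. The operators
$$
\dt_\al=\pi_\la(e_\al),\quad\al\in\Pi,\qquad\pa=-\pi'_\la(e_\bt)
$$
are locally nilpotent derivations of $A$ independent of $\la$. They generate right and left translations, respectively, so $\pa$ commutes with all $\dt_\al$. We put $B=\ker\pa$.

Define functions $\varphi_\nu=\pi'_\nu(f_\bt)1\in A_\bt$. Explicitly, $\varphi_\nu(n)=(\Ad_nh_\nu,f_\bt)$, and $\pi'_\nu(f_\bt)=\pi'_0(f_\bt)+\varphi_\nu$. Set
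$$
z=-\tfrac12\varphi_\bt,\qquad DG=\pi'_\mu(f_\bt)G\quad\mbox{for }G\in A_\mu .
$$
Since $\varphi_\nu$ is linear in $\nu$, the operator $D$ is a derivation of $A$.

\begin{lemma}\label{D}
One has $\pa\varphi_\nu=-(\nu,\bt^\vee)$ and $\pa D=(D-2z)\pa$. Furthermore, $A=B[z]$ with $\pa=d/dz$, $DB\subset B$, and $Dz\in-z^2+B$.
\end{lemma}
\begin{proof}
The first equality is the relation $[e_\bt,f_\bt]=h_{\bt^\vee}$ applied to $1$. It gives $\pa z=1$, and then $A=B[z]$ by local nilpotency of $\pa$. A function $G\in A_\mu$ has weight zero under $\pi'_\mu$, and $\pa G\in A_{\mu-\bt}$. Hence $\pa DG=\pi'_\mu(f_\bt)\pa G=(D+\varphi_\bt)\pa G$. The last two assertions follow from this identity.
\end{proof}

Fix $\la_0\in\Hc_{\bt,m}$. Choose $\xi\in\h^*$ orthogonal to $\bt$ and to no other positive root. This is possible because the roots are countable and no other positive root is proportional to $\bt$. From now on we work with the $K$-point
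\begin{equation}\label{large}
\la=\la_0+t^{-1}\xi
\end{equation}
of $\Hc_{\bt,m}$, and put $U=K\tp U(\g_-)$. For a graded subspace $M\subset K\tp A$, denote by $\overline M\subset A$ the reduction of $M\cap(\oo\tp A)$. As $\oo$ is a valuation ring, $\ch\overline M=\ch M$.

\begin{lemma}\label{nabla}
There is $c\in A_\bt$ with $\pa c=m-1$ and the following property. For every graded $\pi_\la(U)$-submodule $M\subset K\tp A$, the space $\overline M$ is stable under multiplication by $B$ and under the operator $\nabla=D+c$.
\end{lemma}
\begin{proof}
Until the last paragraph of the proof, $\la_0\in\h^*$ may be arbitrary. For $X\in\g_-$ we have
$$
t\pi_\la(X)=\si(X)+t\pi_{\la_0}(X),\qquad\mbox{where}\quad\si(X)(n)=(\Ad_n^{-1}h_\xi,X).
$$
The functions $\si(X)$ lie in $B$ because $[h_\xi,e_\bt]=0$. Extend $\si$ to an algebra homomorphism $S(\g_-)\to B$, and choose a basis $\{X_i\}$ of root vectors in $\g_-$ containing $f_\bt$. For $X\in\g_{-\gm}$, the differential of $\si(X)$ at $n=1$ is $(\xi,\gm)(\,\cdot\,,X)$. So the differentials of $z$ and of $\si(X_i)$, $X_i\neq f_\bt$, form a basis of the graded dual of $\g_+$. These homogeneous functions therefore freely generate $A$, and the $\si(X_i)$ with $X_i\neq f_\bt$ freely generate $B$. In particular, $\overline M$ is a $B$-module.

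It also follows that $\si(p)=0$ for some $p\in S(\g_-)$ of weight $-\bt$, equal to $f_\bt$ plus a polynomial in the other $X_i$. Let $p_i$ be the partial derivative of $p$ in $X_i$ and set $Z(n)=\sum_i\si(p_i)(n)X_i$. We claim that
\begin{equation}\label{grad}
Z(n)=(\Ad_n^{-1}f_\bt)_- .
\end{equation}
Put $H=\Ad_n^{-1}h_\xi\in h_\xi+\hat\g_+$. Differentiation of $\si(p)=0$ along $ne^{sa}$ gives $(a,[H,Z(n)])=0$ for all $a\in\g_+$. That is, $Z(n)$ solves the equation $[H,Z]_-=0$. So does the right-hand side of (\ref{grad}), since $[H,\Ad_n^{-1}f_\bt]=0$. A component of maximal height of a non-zero solution $Z\in\g_-$ commutes with $h_\xi$, so it is a multiple of $f_\bt$. Hence a solution is determined by its $f_\bt$-coefficient. This coefficient is $1$ on both sides of (\ref{grad}), which proves the claim.

Order the factors in each monomial of $p$ and substitute $t\pi_\la(X_i)$ for $X_i$. The resulting operator preserves $M$. Since $\si(p)=0$, it has the form $t\nabla+O(t^2)$, and so $\nabla$ preserves $\overline M$. Moving the functions $\si(X_i)$ to the left, we find
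$$
(\nabla G)(n)=\bigl(\pi_{\la_0}(Z(n))G\bigr)(n)+c_0(n)G(n),
$$
where $c_0\in A_\bt$ does not depend on $\la_0$. Write $\Ad_n^{-1}f_\bt=Z(n)+h+a$ with $h\in\h$, $a\in\hat\g_+$, so that $\nu(h)=\varphi_\nu(n)$ for all $\nu$. Then
$$
(\Ad_nZ(n))_0=-h,\qquad(\Ad_nZ(n))_+=(h-\Ad_nh)-\Ad_na .
$$
The two summands on the right correspond to the curves $e^{sh}ne^{-sh}$ and $ne^{-sa}$. The derivatives of $G\in A_\mu$ along them are the values at $n$ of $\varphi_\mu G$ and $\pi'_0(f_\bt)G$. Thus $\nabla=D+c$ with $c=c_0-\varphi_{\la_0}$, and $\pa c=\pa c_0+(\la_0,\bt^\vee)$.

To find the constant $\pa c_0$, take $\la_0\in\Hc_{\bt,1}$ and $M=\pi_\la(U)1$. By Lemma \ref{closed}, $V_\la$ has an extremal vector of weight $\la-\bt$. It goes to zero under the map $V_\la\to K\tp A$, $v_\la\mapsto1$. So $\dim M_\bt\leqslant\dim A_\bt-1=\dim B_\bt$. As $\overline M\supset B$, we get $c=\nabla1\in\overline M_\bt=B_\bt$. Hence $\pa c=0$ for $\la_0\in\Hc_{\bt,1}$, and therefore $\pa c=m-1$ for $\la_0\in\Hc_{\bt,m}$.
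\end{proof}

By Lemmas \ref{D} and \ref{nabla}, for $b\in B$ we have
\begin{equation}\label{raise}
\nabla(bz^j)=(m-1-j)\,bz^{j+1}+\mbox{terms of lower degree in }z .
\end{equation}
For a weight vector $y\in U$ denote by $E(y)$ the reduction of the module $\pi_\la(Uy)1$.

\begin{propn}\label{free}
Let $x,y\in U$ be weight vectors such that $x\notin K$ and $xyv_\la$ is extremal of weight $\la-m\bt$. Then $y$ has weight $-d\bt$ for an integer $0\leqslant d<m$. The $B$-module $E(y)$ is free, with a basis $G_d,\ldots,G_{m-1}$ such that $G_j\in A_{j\bt}$ is monic of degree $j$ in $z$.
\end{propn}
\begin{proof}
The module $\pi_\la(U)1$ is a quotient of $U/Uxy$, whose character is $(1-e^{m\bt})\chi$. By (\ref{raise}), its reduction $E(1)$ contains all polynomials of degree less than $m$ in $z$. Since $\ch B=(1-e^\bt)\chi$, they form a space of the same character $(1-e^{m\bt})\chi$. So $E(1)$ coincides with that space, and $\pi_\la(U)1\simeq U/Uxy$.

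Let $-\mu$ and $-\mu'$ be the weights of $y$ and $x$. We obtain
$$
\ch E(y)=\ch(Uy/Uxy)=e^\mu(1-e^{\mu'})\chi .
$$
Take a non-zero $G\in E(y)_\mu$ and let $d<m$ be its degree in $z$. Then $\mu\succeq d\bt$. By (\ref{raise}), the elements $\nabla^iG\in E(y)_{\mu+i\bt}$, $0\leqslant i<m-d$, have degrees $d+i$. They generate a free $B$-submodule of character $e^\mu(1-e^{(m-d)\bt})\chi$. Comparison of the coefficients of $e^{\mu+\mu'}$ gives
$$
\chi_{\mu'}-\chi_{\mu'-(m-d)\bt}\leqslant\chi_{\mu'}-1 .
$$
Hence $\mu'-(m-d)\bt=d\bt-\mu$ belongs to $\Ga_+$, and $\mu=d\bt$. The two characters are now equal, so the $\nabla^iG$ form a basis of $E(y)$. Their leading coefficients lie in $B_0=\C$.
\end{proof}

\section{Factorization criterion}

We keep $q=1$ and the weight (\ref{large}) until Theorem \ref{main}.

For a non-zero $G\in A$ let $\ve_\al(G)$ be the largest $j$ with $\dt_\al^jG\neq0$. By the Leibniz rule, $\ve_\al(GG')=\ve_\al(G)+\ve_\al(G')$. If all $\ve_\al(G)$ vanish, then $G$ is constant. For a dominant integral weight $\nu$ set
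$$
A(\nu)=\{G\in A\mid\dt_\al^{(\nu,\al^\vee)+1}G=0\mbox{ for all }\al\in\Pi\}.
$$
The contravariant pairing of $(A,\pi'_\nu)$ with $V_\nu$ takes $G$ and $f_{\al_1}\cdots f_{\al_k}v_\nu$ to $(-1)^k(\dt_{\al_1}\cdots\dt_{\al_k}G)(1)$. So $A(\nu)$ is the annihilator of the submodule generated by all $f_\al^{(\nu,\al^\vee)+1}v_\nu$. That submodule is maximal \cite[Corollary 10.4]{Kac}. Hence $A(\nu)$, with the action $\pi'_\nu$, is the irreducible integrable module of highest weight $\nu$, and $1$ is its highest vector.

For $\al\in\Pi_\bt$, the function $\pi'_{\omega_\al}(f_\bt)^{\ell_\al}1\in A_{\ell_\al\bt}$ is sent by $\pa^{\ell_\al}$ to a non-zero constant. Let $P_\al$ be its scalar multiple that is monic of degree $\ell_\al$ in $z$. It is the generalized minor corresponding to the weight $s_\bt\omega_\al$. As a non-constant element of $A(\omega_\al)$, it has $\ve_\al(P_\al)=1$ and $\ve_\gm(P_\al)=0$ for $\gm\neq\al$. So the $P_\al$ are distinct and irreducible in $A$. By the Gauss lemma, they are irreducible and pairwise coprime in $F[z]$, where $F$ is the field of fractions of the polynomial ring $B$.

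\begin{lemma}\label{darboux}
Let $G\in A_{k\bt}$ be monic of degree $k$ in $z$, and suppose that $G$ divides $DG$. Then $G$ is a monomial in $P_\al$, $\al\in\Pi_\bt$.
\end{lemma}
\begin{proof}
Put $\nu=\sum_\al\ve_\al(G)\omega_\al$, so that $G\in A(\nu)$. We have $\pi'_\nu(f_\bt)G=DG+\varphi_{\nu-k\bt}G=gG$ for some $g\in A_\bt$. This product lies in $A(\nu)$. If $g$ were non-zero, all $\ve_\al(g)$ would vanish, although $g$ is not constant. Hence $\pi'_\nu(f_\bt)G=0$.

Thus $G$ is the lowest vector of a finite dimensional irreducible module over the $\mathfrak{sl}(2)$-subalgebra of the root $\bt$. This module contains the highest vector $\pa^kG=k!$ of $A(\nu)$. So $k=(\nu,\bt^\vee)$, and $G$ has weight $s_\bt\nu$. The monic polynomial $\prod_{\al\in\Pi_\bt}P_\al^{\ve_\al(G)}$ belongs to the same weight space of $A(\nu)$, which is one-dimensional.
\end{proof}

\begin{propn}\label{wronsk}
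In the setting of Proposition \ref{free}, the Wronskian of $G_d,\ldots,G_{m-1}$ with respect to $z$ is proportional to a monomial in $P_\al$, $\al\in\Pi_\bt$. In particular, $d(m-d)\in\Sigma_\bt$.
\end{propn}
\begin{proof}
Let $J$ be the matrix $(\pa^iG_j)$ with $0\leqslant i<m-d$, $d\leqslant j<m$, and let $W=\det J$. Then $W\in A_{d(m-d)\bt}$. Its coefficient of $z^{d(m-d)}$ is a Vandermonde determinant, so it is a non-zero constant.

Lemma \ref{D} gives $\pa\nabla=(\nabla-2z)\pa+m-1$. By induction, $\pa^i\nabla=(\nabla-2iz)\pa^i+i(m-i)\pa^{i-1}$. Since $E(y)$ is $\nabla$-stable, $\nabla G_j=\sum_lb_{jl}G_l$ with $b_{jl}\in B$. Therefore
$$
D(\pa^iG_j)=\sum_lb_{jl}\,\pa^iG_l+(2iz-c)\,\pa^iG_j-i(m-i)\,\pa^{i-1}G_j .
$$
That is, $DJ=JC_1+C_2J$ for matrices $C_1,C_2$ over $A$. Then $DW=(\mathrm{tr}\,C_1+\mathrm{tr}\,C_2)W$, and Lemma \ref{darboux} applies.
\end{proof}

For $m=2$ this already yields the desired obstruction. For higher $m$ we have to compare the Wronskians of different factors. We will use the functions $\psi_\al=\dt_\al\varphi_{\omega_\al}$, $\al\in\Pi_\bt$. They are non-zero, because $\varphi_{\omega_\al}$ is a non-constant element of $A(\omega_\al)$.

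\begin{lemma}\label{pair}
For distinct $\al,\gm\in\Pi_\bt$, either $\ve_\gm(\psi_\al)\geqslant-(\al,\gm^\vee)$ or $\ve_\al(\psi_\gm)\geqslant-(\gm,\al^\vee)$.
\end{lemma}
\begin{proof}
Up to a non-zero scalar, $(\dt_\gm^j\psi_\al)(n)=\bigl(\Ad_n(\ad\,e_\gm)^je_\al,f_\bt\bigr)$. This function is non-zero exactly when $e_\bt$ lies in the ideal of $\g_+$ generated by $(\ad\,e_\gm)^je_\al$. For $j=-(\al,\gm^\vee)$, the latter vector spans $\g_{s_\gm\al}$. So we need to show that $e_\bt$ lies in the ideal generated by $\g_{s_\gm\al}$ or in the ideal generated by $\g_{s_\al\gm}$.

We use induction on the height of $\bt$. Choose $\al'\in\Pi$ with $(\bt,\al')>0$. Then $\bt'=s_{\al'}\bt$ is a positive real root of smaller height, and $e_\bt$ is proportional to a power of $\ad\,e_{\al'}$ applied to $e_{\bt'}$. If $\al,\gm\in\Pi_{\bt'}$, the induction hypothesis applies. Otherwise we may assume, by symmetry, that $\al'=\gm\notin\Pi_{\bt'}$ and $\al\in\Pi_{\bt'}$. Then $e_{\bt'}$ is proportional to an iterated commutator of simple root vectors that involves $e_\al$ but not $e_\gm$. The standard automorphism of $\g$ lifting $s_\gm$ sends all these simple root vectors into $\g_+$. It takes $e_\al$ to $\g_{s_\gm\al}$ and $e_{\bt'}$ to $\g_\bt$. Hence $e_\bt$ lies in the ideal generated by $\g_{s_\gm\al}$.
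\end{proof}

\begin{propn}\label{complete}
Let $m\geqslant2$. If $x_m\cdots x_1v_\la$ is extremal for some $x_j\in U$ of weight $-\bt$, then $\ell_\al=1$ for some $\al\in\Pi$.
\end{propn}
\begin{proof}
By Proposition \ref{free}, the $F$-spans of $E(x_{m-r}\cdots x_1)$, $r=1,\ldots,m$, form a complete flag in the space of polynomials of degree less than $m$ over $F$. Let $W_r$ be the monic Wronskian of its $r$-dimensional member, so that $W_m=1$, and put $W_0=1$. The flag determines the classical Frobenius factorization
$$
\pa^m=(\pa-u_m)\cdots(\pa-u_1),\qquad u_r=\frac{\pa W_r}{W_r}-\frac{\pa W_{r-1}}{W_{r-1}} .
$$
Vanishing of the coefficients of $\pa^{m-1}$ and $\pa^{m-2}$ gives $\sum_ru_r=0$ and $\frac12\sum_ru_r^2+\sum_r(m-r)\pa u_r=0$.

In the rest of the proof, $\al$ and $\gm$ range over $\Pi_\bt$. Put $L_\al=\pa P_\al/P_\al$. By Proposition \ref{wronsk}, $u_r=\sum_\al n_{\al r}L_\al$ with $n_{\al r}\in\Z$. Set $C_{\al\gm}=\sum_rn_{\al r}n_{\gm r}$ and $b_\al=\sum_r(m-r)n_{\al r}$. Then
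\begin{equation}\label{miura}
\frac12\sum_{\al,\gm}C_{\al\gm}L_\al L_\gm+\sum_\al b_\al\,\pa L_\al=0 .
\end{equation}
Call $\al$ active if some $n_{\al r}$ is non-zero, that is, if $C_{\al\al}>0$. Active roots exist, because $W_1$ has degree $m-1>0$. We will prove that $\ell_\al=1$ for each of them.

The derivation $\dt_\al$ commutes with $\pa$ and kills $L_\gm$ for $\gm\neq\al$. With $Q_\al=\dt_\al P_\al$ we have
$$
Y_\al:=\dt_\al L_\al=\frac{T_\al}{P_\al^2},\qquad T_\al=P_\al\,\pa Q_\al-Q_\al\,\pa P_\al .
$$
The degree of $Q_\al\in A_{\ell_\al\bt-\al}$ in $z$ is less than $\ell_\al$. By the representation theory of $\mathfrak{sl}(2)$, $\pa^{\ell_\al-1}P_\al\propto\varphi_{\omega_\al}$, so $\pa^{\ell_\al-1}Q_\al\propto\psi_\al\neq 0$. It follows that $T_\al$ has degree exactly $2\ell_\al-2$ in $z$, with leading coefficient proportional to $\psi_\al$. It is coprime to $P_\al$ in $F[z]$, since so are $Q_\al$ and $\pa P_\al$. For $\gm\neq\al$, the Serre relation and $\dt_\gm P_\al=0$ imply $\dt_\gm^{1-(\al,\gm^\vee)}Q_\al=0$. Hence
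\begin{equation}\label{bound}
\ve_\gm(T_\al)\leqslant-(\al,\gm^\vee).
\end{equation}

Let $\al$ be active. Applying $\dt_\al$ to (\ref{miura}) and dividing by $Y_\al$, we obtain
$$
b_\al\frac{\pa Y_\al}{Y_\al}=-\sum_\gm C_{\al\gm}L_\gm .
$$
The right-hand side is not zero, because the $L_\gm$ have disjoint sets of poles. So $b_\al\neq0$. As a function of $z$, $Y_\al$ therefore has no zeros or poles outside the roots of the $P_\gm$, and its order at $P_\gm$ is $k_{\al\gm}=-C_{\al\gm}/b_\al$. Consequently, the numbers $k_{\al\gm}$ with $\gm\neq\al$ are non-negative integers, and
\begin{equation}\label{T}
T_\al\propto\psi_\al\prod_{\gm\neq\al}P_\gm^{k_{\al\gm}} .
\end{equation}
Together with (\ref{bound}), this gives $\ve_\gm(\psi_\al)+k_{\al\gm}\leqslant-(\al,\gm^\vee)$.

Suppose that $k_{\al\gm}>0$ for some $\gm\neq\al$. Then $C_{\gm\al}=C_{\al\gm}\neq0$, so $\gm$ is active and $k_{\gm\al}>0$ as well. Thus $\ve_\gm(\psi_\al)<-(\al,\gm^\vee)$ and $\ve_\al(\psi_\gm)<-(\gm,\al^\vee)$, in contradiction with Lemma \ref{pair}. So all exponents in (\ref{T}) vanish, and the degree $2\ell_\al-2$ of $T_\al$ is zero.
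\end{proof}

\begin{thm}\label{main}
Let $\bt$ be a positive real root of a symmetrizable Kac-Moody algebra $\g$, and let $m\geqslant2$. Suppose that $q=1$ or that $q$ is transcendental. Then the following holds for generic $\la\in\Hc_{\bt,m}$.
\begin{enumerate}
\item The element $\theta_{\bt,m}(\la)$ is a product of $m$ elements of $U_q(\g_-)$ of weight $-\bt$ if and only if $\ell_\al=1$ for some $\al\in\Pi$.
\item It has a left factor of weight $-\bt$ if and only if $m-1\in\Sigma_\bt$.
\item The weights of all its factors are integer multiples of $\bt$. For $0<d<m$, a right factor of weight $-d\bt$ exists if $d\in\Sigma_\bt$, and does not exist if $d(m-d)\notin\Sigma_\bt$.
\end{enumerate}
The factorizations asserted to exist are given by (\ref{prod}), and factorizations of the same types exist at all $\la\in\Hc_{\bt,m}$. If $\dim\g<\infty$, then the existence statements hold for every $q$ that is not a root of unity, and the other statements hold for all but finitely many such $q$.
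\end{thm}
\begin{proof}
Existence follows from Proposition \ref{product} and Lemma \ref{closed}. In the first assertion take $\nu_1=\ldots=\nu_{m-1}=\omega_\al$. In the other two take $r=1$ and $(\nu_1,\bt^\vee)$ equal to $m-1$ or $d$.

Conversely, let $q=1$. A factorization at generic $\la$ gives one of the same type at the $K$-point (\ref{large}), by Lemma \ref{closed}. Now the first assertion follows from Proposition \ref{complete}, and the third from Propositions \ref{free} and \ref{wronsk}. The second is the case $d=m-1$ of the third.

By Lemma \ref{special}, a type that is not admitted for $q=1$ can be admitted only for finitely many $q$, none of them transcendental. Since there are finitely many types, the quantum case follows.
\end{proof}

\begin{remark}
We compare the theorem with earlier statements and give an affine example.
\begin{enumerate}
\item The condition $\ell_\al=1$ for some $\al$ is equivalent to the existence of an admissible $\bt$-representation in the sense of \cite{M2}. So the hypothesis of the main theorem of \cite{M2} is necessary, for each $m\geqslant 2$.
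\item The factorization for all roots stated in \cite[Section 4]{M3} contradicts Theorem \ref{main}. The proof there uses an extremal vector $\Sc(v_a^m\tp v_\la)$ in $V^{\tp m}\tp V_\la$, and treats its leading coefficient $v_a^m$ as regular on $\Hc_{\bt,m}$. However, $v_a^m$ depends on $\la$ through the dynamical twist and may have a pole on this hypersurface. Likewise, Zhelobenko's presentation $\theta_{\bt,m}=\theta_{\bt,1}^m$, as quoted in \cite{M2}, cannot be read for the exceptional roots as a product of $\la$-dependent elements of $U(\g_-)$.
\item For $\g=\widehat{\mathfrak{sl}}(2)$ and $\bt=n\al_0+(n+1)\al_1$, a factorization into $m$ factors of weight $-\bt$ exists exactly when $n\leqslant1$. If $m^2<4n$, then the generic $\theta_{\bt,m}(\la)$ has no proper factors at all.
\end{enumerate}
\end{remark}

\section{Shapovalov elements of exceptional roots}

Let now $\g$ be a finite dimensional simple Lie algebra. Suppose that no $\ell_\al$ equals $1$, and consider the dual root system with basis $\Pi_\bt^\vee$. Its highest root has no coefficient $1$ either, so this system is of type $G_2$, $F_4$, or $E_8$. It must then be the whole dual system of $\g$. In these types, the simple root attached to the affine node enters every positive root other than the highest one with coefficient at most $1$. Thus $\bt^\vee$ is the highest coroot, which means that $\bt$ is exceptional. The coefficients $\ell_\al$ of the three exceptional roots are
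$$
(3,2),\qquad(2,4,3,2),\qquad(2,3,4,6,5,4,3,2).
$$
In each case $\Sigma_\bt=\Z_+\setminus\{1\}$. Theorem \ref{main} and Proposition \ref{product} give the following.

\begin{corollary}
Let $\bt$ be exceptional, $m\geqslant 2$, and $\la\in\Hc_{\bt,m}$ generic.
\begin{enumerate}
\item If $m\geqslant3$, then
$$
\theta_{\bt,m}(\la)\propto\theta_{\bt,1}(\la_r)\,y_{\nu_r}(\la_{r-1})\cdots y_{\nu_1}(\la_0),\qquad r=\Bigl\lfloor\frac{m-1}{2}\Bigr\rfloor .
$$
Here $\nu_j$ are fundamental weights with $(\nu_j,\bt^\vee)=2$, except that for even $m$ one of them has $(\nu_j,\bt^\vee)=3$. This holds for $q=1$ and for all $q$ that are not roots of unity.
\item The element $\theta_{\bt,m}(\la)$ is not a product of $m$ non-scalar factors. In particular, $\theta_{\bt,2}(\la)$ is irreducible in $U_q(\g_-)$. This holds for $q=1$ and, for each $m$, for all $q$ that are not roots of unity, with at most finitely many algebraic exceptions.
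\end{enumerate}
\end{corollary}

The smallest instance of the second assertion can be checked by hand, independently of Sections 4 and 5. Let $\g=\g_2$ and $q=1$, with $\al_1$ long and $\al_2$ short, so that $\bt=\al_1+2\al_2$. Take $\la+\rho=\frac23\omega_1$. Then $\la$ lies in $\Hc_{\bt,2}$ and in $\Hc_{\al_1+\al_2,2}$, while $\la-2(\al_1+\al_2)$ lies in $\Hc_{\al_2,2}$. By \cite{MFF}, $\theta_{\al_1+\al_2,2}(\la)=f_1^{4/3}f_2^2f_1^{2/3}$. In finite type an extremal vector of a given weight in a Verma module is unique up to a scalar. Hence
$$
\theta_{\bt,2}(\la)=f_2^2\,\bigl(f_1f_2-\tfrac13[f_2,f_1]\bigr)\bigl(f_1f_2+\tfrac23[f_2,f_1]\bigr).
$$
For any cubic polynomial $g(s)$, the assignment $f_1\mapsto g$, $f_2\mapsto\pa_s=d/ds$ respects the Serre relations. It takes $\theta_{\bt,2}(\la)$ to
$$
g^2\pa_s^4+\tfrac{16}3gg'\pa_s^3+\bigl(\tfrac{16}3gg''+\tfrac{40}9g'^2\bigr)\pa_s^2+\bigl(\tfrac83gg'''+\tfrac{40}9g'g''\bigr)\pa_s+\tfrac89g'g'''+\tfrac29g''^2 .
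$$
A factorization of type $(\bt,\bt)$ would present this operator as
$$
(g\pa_s^2+a_1g'\pa_s+a_2g'')(g\pa_s^2+b_1g'\pa_s+b_2g'')
$$
with constants $a_i,b_i$ independent of $g$. The coefficients of $gg'\pa_s^3$, $g'^2\pa_s^2$, $gg'''\pa_s$, and $g'g'''$ give
$$
a_1+b_1=\tfrac{10}3,\qquad a_1(b_1+1)=\tfrac{40}9,\qquad b_1+2b_2=\tfrac83,\qquad a_1b_2=\tfrac89 .
$$
The first three equations have the solutions $(a_1,b_1,b_2)=(\frac53,\frac53,\frac12)$ and $(\frac83,\frac23,1)$. Neither satisfies the fourth. So there is no factorization of type $(\bt,\bt)$ at this $\la$, and by Lemma \ref{closed} there is none at generic $\la$.

\begin{remark}
The obstruction for an exceptional root disappears once a single Chevalley generator is inverted. Indeed, $\bt=\omega_\al$ for a simple root $\al$ of the same length, and $\al^\vee$ enters the coroot of $\gm=s_\al\bt=\bt-\al$ with coefficient $1$. Put $a=-(\la+\rho,\al^\vee)$. By Proposition \ref{product}, $\theta_{\gm,m}(\la+a\al)=y_m\cdots y_1$ for generic $\la$, with $y_j$ of weight $-\gm$. For $a\in\N$, the inductive relation $\theta_{\bt,m}(\la)f_\al^a\propto f_\al^{a+m}\theta_{\gm,m}(\la+a\al)$ of \cite{Shap,KL} gives
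$$
\theta_{\bt,m}(\la)\propto x_m\cdots x_1,\qquad x_j=f_\al^{a+j}\,y_j\,f_\al^{1-a-j}\in U_q(\g_-)[f_\al^{-1}] .
$$
By the Serre relations, conjugation by $f_\al^a$ is polynomial in $a$ for $q=1$, and Laurent polynomial in $q^{(\la,\al)}$ otherwise. As in \cite{MFF}, the identity therefore extends to generic $\la\in\Hc_{\bt,m}$. Each $x_j$ has weight $-\bt$.
\end{remark}

\end{document}
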